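# Exact Solitary Waves in Periodic Granular Chains of Every Period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that uncompressed Hertzian chains of every minimal period $N\ge2$ can carry exact solitary waves, which leave no radiation and decay doubly exponentially. The chains consist of mirror-symmetric cells of $N$ stiffly coupled beads, joined by soft contacts. We derive $N-1$ simultaneous anti-resonance conditions on the masses and stiffnesses and show that infinitely many chains satisfy them. For dimers, this proves a conjecture of Chaunsali *et al.* For trimers and all longer cells, it shows that every internal mode can be silenced at once.

## I. Introduction

A chain of elastic beads that touch without being compressed is one of the simplest lattices of Fermi–Pasta–Ulam type. It has no sound waves, yet it transmits the highly localized pulse discovered by Nesterenko [1]. For identical beads, this pulse is an exact traveling wave [2–4].

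Porter *et al.* [5] studied chains built from a repeating cell. They observed solitary-like pulses in dimers and trimers and derived a formal long-wavelength approximation for 1:1 dimers. Later work showed that such pulses generally leave oscillations behind. Jayaprakash *et al.* [6] found, numerically and asymptotically, discrete "anti-resonant" mass ratios at which the oscillations disappear (see also [7]). Chaunsali *et al.* [8] found the same effect in chains of cylinders with alternating soft and stiff contacts, and conjectured that it occurs at infinitely many stiffness ratios.

Less is known about longer cells. Reference [9] reported anti-resonances for one heavy and two light beads, and argued that the same two-parameter family has none with more light beads. The published rigorous results that we know of concern periodic waves [10], waves with nondecaying ripples in smooth diatomic lattices [11], and chains with attached linear resonators [12].

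Here we construct exact solitary waves for every period. We borrow from [6,8,9] the separation of slow and fast motion and the use of reflection symmetry. The main new step concerns the far tail of the pulse. There the internal frequencies of a cell vanish, and its $N-1$ modes are excited by a fully nonlinear process. We find cells in which every mode acquires a nonzero amplitude, and hence a well-defined phase. We then tune all the phases together, so that the trailing half of the pulse removes what the leading half excited.

Section II states the result, and Sec. III collects facts about uniform chains. Sections IV and V analyze the excitation for dimers and longer cells. Section VI constructs the waves.

## II. Setup

We consider
$$m_j\ddot x_j=K_j(x_{j-1}-x_j)^{3/2}-K_{j+1}(x_j-x_{j+1})^{3/2},\qquad j\in\mathbb Z,\tag{1}$$
with $N$-periodic positive coefficients. Throughout, $y^{3/2}$ means $\max(y,0)^{3/2}$, powers and products of vectors are componentwise, and $If(t)=\int_{-\infty}^tf$.

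A *solitary wave* is a nonconstant solution with $x_{j+N}(t)=x_j(t-1)$ whose velocities and overlaps $x_{j-1}-x_j$ vanish as $t\to\pm\infty$. The scaling $x\mapsto a^4x(at)$ then gives waves of every speed, with speed proportional to the sixth root of the peak force.

Put $n=N-1$. A cell consists of beads $0,\dots,n$ with
$$\sum m_j=1,\quad m_j=m_{n-j},\quad K_0=1,\quad K_j=(\mu c_j)^{-3/2},\quad c_j=c_{n+1-j}\quad(1\le j\le n).$$
The shapes $\theta=(m,c)$ form a convex $n$-dimensional set $\Theta$. For small $\mu$ there is one soft contact per cell, so the minimal period is $N$.

Let $\ell_j=\sum_{i=j}^nm_i$, $\ell=\operatorname{diag}(\ell_1,\dots,\ell_n)$ and $\Gamma=\operatorname{diag}(c_j)$. Let $J$ be the positive definite tridiagonal matrix with $J_{jj}=m_{j-1}^{-1}+m_j^{-1}$ and $J_{j,j+1}=J_{j+1,j}=-m_j^{-1}$.

Write the internal overlaps as $\mu c_j\xi_j(t)$ and the soft overlap as $r(t)=x_n(t+\frac12)-x_0(t-\frac12)$. With $F=r^{3/2}$ and $\Lambda(t)=\max(1-|t|,0)$, we will solve
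$$\mu\Gamma\xi''=J(L-\xi^{3/2}),\qquad L_j=\ell_jF(t+\tfrac12)+(1-\ell_j)F(t-\tfrac12),\tag{2}$$
$$r=\Lambda*F-\mu H[\xi],\qquad H[\xi]=\sum_jc_j\big[(1-\ell_j)\xi_j(t+\tfrac12)+\ell_j\xi_j(t-\tfrac12)\big].\tag{3}$$

A nonzero, exponentially decaying solution gives a solitary wave. Define the center of mass by $X'=\int_{t-1/2}^{t+1/2}F$, and put $x_0=X+\mu\sum\ell_jc_j\xi_j$ and $x_j=x_{j-1}-\mu c_j\xi_j$. Then (2) is Newton's law for the relative coordinates, and (3) says that $r$ is the soft overlap.

Let $P$ reverse the components of a vector. We call $\xi$ *symmetric* if $\xi(-t)=P\xi(t)$. If $r$ is even, then $L$ is symmetric. If $\xi$ is symmetric, then $H[\xi]$ is even.

At $\mu=0$, Eq. (3) is the English–Pego equation [3], $R=\Lambda*R^{3/2}$. By Theorem 1 of [4], it has a positive even solution $R\in H^\infty(\mathbb R)$ that is nonincreasing on $(0,\infty)$. We fix one, and let $L^0$ be the load in (2) for $F=R^{3/2}$. The matrix
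$$\Gamma^{-1}JQ(t),\qquad Q=\tfrac32\operatorname{diag}\big((L^0)^{1/3}\big),$$
is similar to a positive definite Jacobi matrix. It therefore has simple eigenvalues $\omega_1^2<\dots<\omega_n^2$. Define the phases
$$\Phi_i(\theta)=\int_{-\infty}^0\omega_i(t)\,dt .$$

**Theorem.** *For every $N\ge2$ there is an open ball $\mathcal U\subset\Theta$, on which $\Phi$ is a diffeomorphism onto its image, and there are continuous functions $A_i:\mathcal U\to\mathbb C\setminus\{0\}$ with the following property. Let $\mathcal V\subset\mathcal U$ be compact and let $\mu$ be sufficiently small. For every $k\in\mathbb Z^n$ with $\pi\sqrt\mu\,k\in\Phi(\mathcal V)$, there is a shape $\theta\in\mathcal U$ satisfying*
$$\frac{\Phi_i(\theta)}{\sqrt\mu}+\arg A_i(\theta)=\pi\Big(k_i+\frac{i-1}2\Big)+o(1),\qquad i=1,\dots,n,\tag{4}$$
*for which (1) has a solitary wave. This wave has $r=R+O(\mu)$ uniformly, and its velocities and overlaps are $O(\exp[-c(3/2)^{|t|}])$ for some $c>0$.*

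Here $\arg A_i$ is a continuous branch, and $o(1)\to0$ as $\mu\to0$ uniformly in $k$. Different $k$ give different shapes. Thus for each small $\mu$ we obtain at least a constant times $\mu^{-(N-1)/2}$ chains.

## III. Chains of Monomers

Let $\mathcal X$ be the space of even continuous functions with finite norm $\|v\|=\sup e^{|t|}|v(t)|$. Put $f=R^{3/2}$, $\gamma=R'/R$ and $\mathcal Kv=\Lambda*(\frac32R^{1/2}v)$. Monotonicity gives $R(t-1)\le R(t)^{3/2}$ for $t\le0$, so $R$ decays doubly exponentially [3,4].

The next lemma is auxiliary. Parts (a) and (b) adapt standard ideas on monotone Markov operators [13]; see [14] for related uses of total positivity.

**Lemma 1.** *(a) $R$ is log-concave. (b) $1-\mathcal K$ is invertible on $\mathcal X$. (c) As $t\to-\infty$,*
$$\gamma\to\infty,\qquad \gamma'/\gamma^2\to0,\qquad \gamma=R^{-o(1)},\qquad f(t+1)\sim\gamma^2R(t).$$
*Moreover, $|R^{(j)}|\le C_j(1+|\gamma|)^jR$ for every $j$.*

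*Proof.* (a) The operator $Tg=R^{-1}\Lambda*(fg)$ is compact, self-adjoint and nonnegative on $L^2(R^{5/2}dt)$. It satisfies $T1=1$ and $T\phi=\frac23\phi$, where $\phi=-\gamma$.

It also preserves nondecreasing functions. For $t<t'$, the difference $Tg(t')-Tg(t)$ is a positive multiple of
$$\iint_{s<s'}[\Lambda(t-s)\Lambda(t'-s')-\Lambda(t-s')\Lambda(t'-s)]\,[g(s')-g(s)]\,f(s)f(s')\,ds\,ds',$$
and the first bracket is nonnegative because $\Lambda$ is log-concave.

On odd functions, $T$ acts through $\Lambda(t-s)-\Lambda(t+s)$ with $t,s>0$. This kernel is nonnegative, and positive for $|t-s|<1$. Since $\phi\ge0$ on $(0,\infty)$, the Perron–Frobenius theorem shows that $\frac23$ is the largest odd eigenvalue. It is simple among odd functions, and $\phi>0$ almost everywhere on $(0,\infty)$. Hence $(\frac32T)^j\operatorname{sign}$ converges to a positive multiple of $\phi$, so $\phi$ is nondecreasing.

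(b) Since $\mathcal K$ is compact, it suffices to show that $v=\mathcal Kv$ implies $v=0$. The even function $g=v/R$ satisfies $Tg=\frac23g$. Put $\tilde g=\int_0^t|g'|$. It is $O((1+|t|)/R)$ and so lies in $L^2(R^{5/2}dt)$.

Both $\tilde g\pm g$ are nondecreasing, so $(T\tilde g)'\ge\frac23|g'|$. Thus $T\tilde g-\frac23\tilde g$ is odd, nondecreasing and orthogonal to $\phi$. It therefore vanishes, and $\tilde g=c\phi$. Now $\tilde g'(0)=0$, whereas $\phi'(0)=2[f(0)-f(1)]/R(0)>0$. So $c=0$ and $g$ is constant. Then $T1=1$ forces $g=0$.

(c) Log-concavity and fast decay give $\gamma\to\infty$, and so $f(t)/f(t+1)\to0$. Since $R$ is the second difference of $I^2f$,
$$R^{(j)}(t)\sim I^{2-j}f(t+1),\qquad j=0,1,2.\tag{5}$$
For increasing $g>0$, put $\nu_g=1-gg''/g'^2$. Suppose that $g(-\infty)=0$ and $\nu_g\le a$ on a left half-line, with $a>0$. Then $g'g^{a-1}$ is nondecreasing there. This gives $Ig\ge g^2/[(1+a)g']$, and hence $\nu_{Ig}\le a$.

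Because $\nu_f=\frac23\nu_R$, Eq. (5) yields $\limsup\nu_R\le\frac23\limsup\nu_R$. Also $0\le\nu_R\le1$ far to the left. So $\nu_R=-\gamma'/\gamma^2\to0$. The other two limits follow from $d\log\gamma/d\log R=-\nu_R$ and from (5). The derivative bounds follow by induction from $R''=f(t+1)-2f(t)+f(t-1)$. ∎

## IV. Chains of Dimers

### A. Onset of the internal oscillations

By Lemma 1(c), the force that first reaches a cell grows almost exponentially. In Sec. VI we show that the response of a cell of any length is governed by
$$D^2\zeta=-\tfrac23B(\zeta^{3/2}-u^3\mathbf 1),\qquad D=u\frac d{du},\qquad \zeta=O(u^3)\ \text{ as }u\to0,\tag{6}$$
where $B=\frac32\Gamma^{-1}\ell^{-2/3}J\ell$. The integrated equation is a contraction for small $u$, so the solution is unique. In components,
$$(By)_j=a_j(y_j-y_{j-1})+d_j(y_j-y_{j+1}),\qquad y_0=0,\quad d_n=0,\tag{7}$$
$$a_j=\frac{3\ell_{j-1}}{2c_j\ell_j^{2/3}m_{j-1}},\qquad d_j=\frac{3\ell_{j+1}}{2c_j\ell_j^{2/3}m_j}.\tag{8}$$

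We allow any matrix (7) with $a_j>0$, $d_j\ge0$ and simple positive eigenvalues $\beta_i$. Let $\lambda_i$ be real left eigenvectors. The nonoscillatory part of $\zeta$ is
$$\bar\zeta=u^2\mathbf 1+up+q,\qquad Bp=-4\cdot\mathbf 1,\qquad q=-B^{-1}p-\tfrac14p^2 .$$
Suppose that $|p_j|\le s_j$, $|q_j|\le s_j^2$ and $u\ge4\max s_j$. Taylor's formula gives, for $w=\zeta-\bar\zeta$ of any size,
$$D^2w+uBw=-B\mathcal N,\qquad|\mathcal N_j|\le C(s_j^3+s_j|w_j|+w_j^2/u),\tag{9}$$
with an absolute constant $C$.

Put $\tau=2\sqrt u$ and $h_i=u^{1/4}\lambda_i\cdot w$. Then $h_{i,\tau\tau}+(\beta_i+\frac1{4\tau^2})h_i=-\beta_iu^{-3/4}\lambda_i\cdot\mathcal N$. The complex amplitudes
$$Z_i=e^{-\mathrm i\sqrt{\beta_i}\tau}\big(h_i-\mathrm i\beta_i^{-1/2}h_{i,\tau}\big)$$
therefore obey
$$|Z_{i,\tau}|\le\beta_i^{1/2}u^{-3/4}|\lambda_i\cdot\mathcal N|+\beta_i^{-1/2}\tau^{-2}|Z_i|.\tag{10}$$
Locally uniformly in $B$, this gives
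$$|Z_\tau|\le C\big(\tau^{-3/2}+\tau^{-2}|Z|+\tau^{-9/2}|Z|^2\big).\tag{11}$$

Suppose that $|Z(\tau_1)|\le\varepsilon\tau_1^{7/2}$ at one large $\tau_1$, with $\varepsilon$ small. Integrating (11) shows that $1+|Z|$ can never double afterwards. Consequently,
$$Z=A+O(u^{-1/4})\tag{12}$$
for some $A\in\mathbb C^n$.

We call $B$, or the corresponding cell, *active* if $\zeta$ is global, (12) holds, and every $A_i\ne0$. By (11) and continuous dependence on bounded intervals, activity is an open condition, $A$ is continuous, and (12) is locally uniform. Multiplying $B$ by $a>0$ replaces $\zeta(u)$ by $a^{-2}\zeta(au)$. This preserves activity and $\arg A_i$.

### B. Every dimer is active

**Lemma 2.** *Every positive $1\times1$ matrix is active.*

*Proof.* Take $B=1$, so that $\bar\zeta=u^2-4u$. From $D^2\zeta\le\frac23u^3$ we get $\zeta\le\frac2{27}u^3$. Hence $D^2\zeta>0$ on $(0,4]$, and $w(4)=\zeta(4)>0$.

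For $u\ge4$, the residual of $\bar\zeta$ is
$$g=\tfrac23u^3\big[(1-4/u)^{3/2}-1+6/u-6/u^2\big]=\tfrac83+\tfrac4u+\cdots .$$
All coefficients in this series are positive, so $Dg<0$. Define
$$V(x)=\tfrac4{15}\max(x,0)^{5/2},\qquad W(x,w)=V(x+w)-V(x)-V'(x)w,$$
and $E=\frac12(Dw)^2+W(\bar\zeta,w)$. Then
$$DE=W_x\,D\bar\zeta-g\,Dw.\tag{13}$$

Homogeneity and the convexity of $V$ and $V'$ give $0\le xW_x=\frac52W-wW_w\le\frac32W$ for $x>0$. Thus $DE\le(3+o(1))E+C\sqrt E$. The solution is global and $E=O(u^{3.1})$. Since $W\ge c\min(x^{1/2}w^2,x^{3/2}|w|)$, we get $Z=O(\tau^{2.6})$. Hence (12) holds.

Suppose that $A=0$. The improved approximation $\bar\zeta-8/(3u)$ has residual $O(1/u)$. So the amplitude $\hat Z$ of $\hat w=w+8/(3u)$ satisfies (11) with $\tau^{-7/2}$ in place of $\tau^{-3/2}$. It tends to zero, and integration from infinity gives $\hat Z=O(\tau^{-5/2})$. Therefore
$$w=-\frac8{3u}+O(u^{-3/2}),\qquad Dw=O(1/u).$$

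In particular, $w$ is eventually negative and $E+gw\to0$. Let $u_0>4$ be the last zero of $w$. By (13),
$$D(E+gw)=W_xD\bar\zeta+w\,Dg>0\qquad\text{for }u>u_0 .$$
So $E+gw<0$ at $u_0$. But its value there is $\frac12(Dw)^2\ge0$, a contradiction. ∎

## V. Chains of Trimers and Longer Cells

### A. A fast block followed by a slow block

**Lemma 3.** *Let $B'$ and $B''$ be active, with sizes $n'$ and $n''$. Let $B_\delta$ have the form (7) and size $n'+n''$. Suppose that, as $\delta\to0$:*

- *its coefficients with $j\le n'$ tend to those of $B'$, with $d_{n'}=O(\delta^3)$;*
- *its other coefficients, divided by $\delta$, tend to those of $B''$.*

*Then $B_\delta$ is active for small $\delta$.*

*Proof.* Form $B'_\delta$ from the first group of coefficients, with $d_{n'}$ replaced by zero. Form $B''_\delta$ from the second group, divided by $\delta$. Fix a large $U$.

*The range $u\le U/\delta$.* Choose $C_0$ so that the solutions for $B'$ and $B''$ are bounded componentwise by $C_0u^2/2$. We work on the interval where all $|\zeta_j|\le C_0u^2$.

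The first block obeys (6) for $B'_\delta$ with an extra force $O(\delta^3u^3)$. On bounded intervals it converges to the solution for $B'$, in the norm $\sup u^{-2}(|\zeta|+|D\zeta|)$. For large $u$, the extra force adds $O(\delta^3\tau^{9/2})$ to (11). The integral of this term up to $u=U/\delta$ is $O(\delta^{1/4})$. The amplitudes of this block thus stay bounded, and they equal $A'+o(1)$ at $u=U/\delta$. Also $\zeta_{n'}^{3/2}=u^3+O(u^2)$ throughout.

In the variables $\tilde u=\delta u$ and $\tilde\zeta=\delta^2\zeta$, the second block then obeys (6) for $B''_\delta$ with an extra force $O(\delta\tilde u^2)$. By Gronwall's inequality it converges on $(0,U]$, in the same norm, to the solution for $B''$. For small $\delta$, the bound $C_0u^2$ is therefore never reached.

*The range $\tilde u\ge U$.* We use the rescaled variables for both blocks and drop the tildes. The matrix becomes
$$\begin{pmatrix}\delta^{-1}[B'_\delta+O(\delta^3)]&O(\delta^2)\\O(1)&B''_\delta\end{pmatrix}.$$
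Its eigenvalues are simple and positive. The fast ones are $\delta^{-1}(\beta_i'+o(1))$, and the slow ones are $\beta''_i+o(1)$.

Solving block by block, we find fast left eigenvectors $(\lambda'_i,0)+O(\delta^3)$ and slow ones $(0,\lambda''_i)+O(\delta)$. Here $\lambda_i'$ and $\lambda_i''$ belong to $B'_\delta$ and $B''_\delta$. In the same way,
$$p=\big(\delta p'+O(\delta^3),\ p''+O(\delta)\big),\qquad q=\big(\delta^2q'+O(\delta^3),\ q''+O(\delta)\big).$$
The rescaling multiplies amplitudes by $\delta^{9/4}$. So at $u=U$,
$$|Z_i^{\rm fast}|=\delta^{9/4}\big(|A'_i|+o(1)\big),\qquad Z_i^{\rm slow}=A''_i+O(U^{-1/4})+o(1).$$

As long as these amplitudes stay below twice their initial sizes, the two blocks of $w$ are $O(\delta^{9/4})$ and $O(1)$. We apply (9) with $s_j=O(\delta)$ and $s_j=O(1)$, respectively. The two blocks of $\mathcal N$ are then $O(\delta^3)$ and $O(1)$. By (10),
$$|Z_\tau^{\rm fast}|\le C\delta^{5/2}\tau^{-3/2},\qquad|Z_\tau^{\rm slow}|\le C\tau^{-3/2},$$
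with $C$ independent of $U$. Taking $U$ large and then $\delta$ small, every amplitude changes by less than half its size. All of them converge to nonzero limits. ∎

### B. Active cells of every length

We proceed by induction from $n-2$ to $n$. For odd $n$ we start from a dimer, and for even $n$ from a single bead. Normalizing the total mass multiplies $B$ by a constant, so we may ignore it.

Attach a bead of mass $m$ to each end of the old cell, through contacts with $c=3/(2am)$. The new cell is mirror-symmetric. As $m\to0$, Eq. (8) shows that the first $n-1$ rows tend to those of a matrix $B^a$. Its coefficients are $(a,0)$ followed by those of the old cell. Moreover,
$$d_{n-1}=O(m),\qquad a_n=a\,m^{1/3}(1+o(1)).$$

If $n=2$, then $B^a$ is active by Lemma 2. If $n>2$, then $B^a/a$ is active for large $a$, by Lemma 3 with $B'=1$ and $\delta=1/a$. Fix such an $a$. We apply Lemma 3 again, with $B'=B^a$, $B''=a$ and $\delta=m^{1/3}$. The new cell is active for small $m$.

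Thus the active cells form a nonempty open subset of $\Theta$ for every $N\ge2$.

### C. Independence of the phases

**Lemma 4.** *The Jacobian of $\Phi$ is nonzero on a dense open subset of $\Theta$.*

*Proof.* The frequency $\omega_i$ equals $[f(t+\frac12)+f(t-\frac12)]^{1/6}$ times an analytic function of $\theta$ and of the fraction $f(t+\frac12)/[f(t+\frac12)+f(t-\frac12)]\in[0,1]$. Hence $\Phi$ is analytic. By Sard's theorem, it suffices to show that its image has interior.

Put $b_{2j-1}=1/(m_{j-1}c_j)$ and $b_{2j}=1/(m_jc_j)$. Then $b_i=b_{2n+1-i}$, and $(b_1,\dots,b_n)\in(0,\infty)^n$ are global coordinates on $\Theta$.

In the region $b_1\le\dots\le b_n$, the end beads are the heaviest, so $1/N\le\ell_j\le1-1/N$. By the min–max principle, $\Phi_i$ is uniformly comparable there to $\Omega_i$, where $\Omega_1^2<\dots<\Omega_n^2$ are the eigenvalues of $\Gamma^{-1}J$.

The $\Omega_i$ are the positive eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{b_1},\dots,\sqrt{b_{2n}}$. The part containing entries $i+1,\dots,2n-i$ has at most $n-i$ positive eigenvalues. The rest has norm at most $2\sqrt{b_i}$. Hence $\Omega_i^2\le4b_i$. On the other hand,
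$$\prod\Omega_i^2=\frac{\sum m_j}{\prod m_j\prod c_j}\ge\prod_{j=1}^nb_{2j}=\prod_{i=1}^nb_i ,$$
so $\Omega_i^2\ge4^{1-n}b_i$.

Thus $\log\Phi-\frac12\log b$ is bounded on a region that contains arbitrarily large balls in the variable $\log b$. By Brouwer's theorem, the image of $\log\Phi$ contains a ball. ∎

We can now choose $\mathcal U$ to be a ball of active cells on which $\Phi$ is a diffeomorphism. The functions $A_i$ in the Theorem are the limits in (12).

## VI. Theoretical Analysis of the Full Chain

All estimates below are uniform for $\theta$ in compact subsets of $\mathcal U$. For $t\le1$, we write $\rho(t)=R(t+\frac12)$ and $\kappa=1+|\rho'/\rho|$.

### A. The slow approximation

We expand
$$\bar r=R+\mu r_1+\mu^2r_2,\qquad\bar\xi=\xi^0+\mu\xi^1+\mu^2\xi^2,\qquad\bar F=f+\mu F^1+\mu^2F^2,$$
where the superscripts $0,1,2$ are labels and
$$F^1=\tfrac32R^{1/2}r_1,\qquad F^2=\tfrac32R^{1/2}r_2+\tfrac38R^{-1/2}r_1^2 .$$
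Let $L^1$, $L^2$ and $\bar L$ be the corresponding loads. Matching powers of $\mu$ in (2) and (3) gives, in order,
$$\begin{aligned}
\xi^0&=(L^0)^{2/3},\\
(1-\mathcal K)r_1&=-H[\xi^0],\\
Q\xi^1&=L^1-J^{-1}\Gamma(\xi^0)'',\\
(1-\mathcal K)r_2&=\tfrac38\Lambda*(R^{-1/2}r_1^2)-H[\xi^1],\\
Q\xi^2&=L^2-J^{-1}\Gamma(\xi^1)''-\tfrac38(\xi^0)^{-1/2}(\xi^1)^2 .
\end{aligned}\tag{14}$$
The $r_i$ are even and the $\xi^i$ are symmetric.

Say that a smooth function lies in $\mathcal S(a)$ if it and all its derivatives are $O(R^{a-\eta})$ for every $\eta>0$. By Lemma 1(c), $R^a\in\mathcal S(a)$. For $a>0$, convolution with $\Lambda$ and shifts by at most one map $\mathcal S(a)$ into $\mathcal S(2a/3)$.

For $0<a\le\frac23$, the operator $(1-\mathcal K)^{-1}$ preserves the even functions in $\mathcal S(a)$. Indeed, the solution of $v=g+\mathcal Kv$ has bounded derivatives of all orders. Repeated substitution then raises its exponent through $\frac13,\frac59,\frac{19}{27}$, stopping at $a$.

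Working down (14), we obtain
$$r_1\in\mathcal S(\tfrac23),\qquad F^1\in\mathcal S(\tfrac76),\qquad r_2\in\mathcal S(\tfrac13),\qquad F^2\in\mathcal S(\tfrac56).$$
For $t\le1$, each component of $\xi^0$ is comparable to $\rho$, and
$$|\partial_t^j\xi^i|\le C\kappa^{2i+j}\rho^{1-i/2},\qquad i=0,1,2.\tag{15}$$
Wherever $\sigma=\sqrt\mu\,\kappa\rho^{-1/4}$ is small, Taylor's formula therefore gives
$$\mu\Gamma\bar\xi''-J(\bar L-\bar\xi^{3/2})=O(\mu^3\kappa^6).\tag{16}$$

On the whole line we also have
$$|\bar r^{3/2}-\bar F|\le C\mu^3R^{0.49}.\tag{17}$$
To see this, put $x=\mu R^{-1/3-\eta}$. The two corrections in $\bar r/R$ are $O(x)$ and $O(x^2)$. The relative error is $O(x^3)$, by Taylor's formula for small $x$ and term by term otherwise.

### B. The leading tail

Take any $v\in\mathcal X$ with $\|v\|\le\mu^{2.9}$, and put $r=\bar r+v$. Let $\xi$ solve (2) on $(-\infty,1]$, starting from rest at $-\infty$. It exists near $-\infty$ by contraction. The energy identity
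$$\frac d{dt}\Big[\frac\mu2\,\xi'\cdot M\xi'+\frac25\sum c_j\max(\xi_j,0)^{5/2}\Big]=\Gamma\xi'\cdot L,\qquad M=\Gamma J^{-1}\Gamma,$$
continues it and gives
$$|\xi'|\le C\mu^{-1}I|L|,\qquad|\xi|\le C\mu^{-1}I^2|L|.\tag{18}$$

Define $t_*<-\frac12$ by $\mu\gamma_*^2=4\rho_*^{1/2}$, where $\rho_*$ and $\gamma_*$ are the values of $\rho$ and $\rho'/\rho$ at $t_*$. By Lemma 1, this time is unique and tends to $-\infty$. Moreover,
$$\mu^2\le\rho_*=\mu^{2-o(1)},\qquad e^{|t_*|}=\mu^{-o(1)} .$$

Put $u=e^{\gamma_*(t-t_*)/2}$. Log-concavity gives $\rho\le\rho_*u^2$. By Lemma 1(c), $\rho/\rho_*\to u^2$ with all derivatives, and $\kappa/\gamma_*\to1$, locally in $u>0$.

Fix a large $U$, and let $t_1$ be the time at which $u=U$. We have
$$|r-R|\le C(\mu R^{0.6}+\mu^2R^{0.3})+|v| .$$
Where $R\le\rho_*U^2$, this is at most $\mu^{2.09}e^{-|t|}$. Hence $|L-L^0|\le\mu^{3.08}e^t$ for $t\le t_1$, and (18) gives
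$$|\xi|+|\xi'|/\gamma_*\le C\big(\rho_*u^3+\mu^{2.08}e^t\big),\qquad t\le t_1.\tag{19}$$

In the variable $\zeta=\rho_*^{-1}\ell^{-2/3}\xi$, Eq. (2) becomes (6) with an error that vanishes as $\mu\to0$. By (19) and the Arzelà–Ascoli theorem, every sequence of such functions has a subsequence converging in $C^1_{\rm loc}(0,U]$ to a solution that is $O(u^3)$. That solution is unique, so the convergence is uniform in $v$ and $\theta$.

Under the same scaling, $\bar\xi$ converges to $\bar\zeta$ in $C^1_{\rm loc}$. The terms containing $L^1$ and $L^2$ vanish in the limit, and (14) reduces to the equations for $p$ and $q$.

### C. From the tail to the crest

On $[t_1,1]$ we have $\rho\ge\mu^2$ and $\sigma\le CU^{-1/2}$. The bounds on $\bar r$ and $v$, together with (17), give $|L-\bar L|\le C\mu^{2.9}\rho^{1/2}$.

Put $y=M^{1/2}(\xi-\bar\xi)$ and $S=M^{-1/2}\Gamma QM^{-1/2}$. By (15) and (16),
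$$\mu y''+Sy=g,\qquad|g|\le C\big(\mu^{2.9}\rho^{1/2}+\mu^3\kappa^6+\mu\kappa^2|y|+\rho^{-1/2}|y|^2\big).\tag{20}$$

The symmetric matrix $S$ has eigenvalues $\omega_i^2$. Choose unit eigenvectors $e_i$, continuous in $t$ and $\theta$. The matrices $\rho^{-1/2}S$ lie in a compact family with simple positive spectrum. So $\omega_i$ is comparable to $\rho^{1/4}$, and each derivative of $\omega_i$ or $e_i$ costs a factor $O(\kappa)$.

We use the approximate modes
$$\psi_i=e^{-\mathrm iI\omega_i/\sqrt\mu}\big(\omega_i^{-1/2}e_i+\mathrm i\sqrt\mu\,\hat e_i\big),\qquad(S-\omega_i^2)\hat e_i=2\omega_i^{1/2}e_i',\qquad\hat e_i\perp e_i .$$
The equation for $\hat e_i$ is solvable because $e_i'\perp e_i$. The terms of order $1$ and $\sqrt\mu$ cancel, leaving $\mu\psi_i''+S\psi_i=O(\mu\kappa^2\rho^{-1/8})$.

The Wronskians $Y_i=\psi_i\cdot y'-\psi_i'\cdot y$ satisfy
$$Y_i\,e^{\mathrm iI\omega_i/\sqrt\mu}=\omega_i^{-1/2}e_i\cdot y'+\mathrm i\mu^{-1/2}\omega_i^{1/2}e_i\cdot y+O(\sigma|Y|).\tag{21}$$
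In particular, $|y|\le C\sqrt\mu\,\rho^{-1/8}|Y|$. Then (20) gives
$$|Y'|\le C\big(\mu^{1.9}\rho^{3/8}+\mu^2\kappa^6\rho^{-1/8}+\sqrt\mu\,\kappa^2\rho^{-1/4}|Y|+\rho^{-7/8}|Y|^2\big).\tag{22}$$

We next match at $t_1$. As $t\to-\infty$, we have $\omega_i^2\sim\beta_i\rho^{1/2}$. The vectors $\lambda_i=\ell^{2/3}M^{1/2}e_i(-\infty)$ are left eigenvectors of $B$, and we use them to normalize $A_i$. Dominated convergence gives $I\omega_i(t_1)/\sqrt\mu\to2\sqrt{\beta_iU}$. Put $Y_*=\rho_*^{9/8}\mu^{-1/2}\ge\mu^{7/4}$. Section VI B, (12) and (21) show that
$$Y_i(t_1)/Y_*=\mathrm i\beta_i^{1/4}A_i+O(U^{-1/4})+o(1).$$

For $a>0$, Lemma 1(c) gives $(\kappa^{b-1}\rho^{-a})'=-(a+o(1))\kappa^b\rho^{-a}$ as $t\to-\infty$. Hence
$$\int_{t_1}^1\kappa^b\rho^{-a}\,dt\le C\gamma_*^{b-1}(\rho_*U^2)^{-a}.$$
As long as $|Y|\le2|Y(t_1)|$, the four terms of (22) therefore integrate to $Y_*$ times
$$O(\mu^{0.15}),\qquad O(U^{-1/4}),\qquad O(U^{-1/2}),\qquad O(U^{-7/4}).$$
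For large $U$ and small $\mu$, the bound on $|Y|$ persists up to $t=1$. The value $Y_i(0)$ does not depend on $U$. Letting $\mu\to0$ and then $U\to\infty$, we obtain
$$Y_i(0)/Y_*\longrightarrow\mathrm i\beta_i^{1/4}A_i(\theta),\tag{23}$$
uniformly in $v$ and $\theta$.

We have also shown that $|\xi-\bar\xi|\le C\rho_*$ on $[t_1,1]$. For one fixed $U$, we combine this with (15), (19) and $e^{|t_1|}=\mu^{-o(1)}$ to get
$$|\xi-\xi^0-\mu\xi^1|\le\mu^{1.95}e^{-|t|},\qquad t\le1.\tag{24}$$

### D. Closing the equations

Fix $k$ as in the Theorem, and let $\theta_k=\Phi^{-1}(\pi\sqrt\mu\,k)$. For $z\in[-1,1]^n$, define $\theta(z)$ by
$$\Phi_i(\theta(z))/\sqrt\mu=\pi\big(k_i+\tfrac{i-1}2\big)-\arg A_i(\theta_k)+z_i .$$
Then $\theta(z)=\theta_k+O(\sqrt\mu)$. We must choose $v$ and $z$ so that $\xi$ is symmetric and (3) holds.

*Symmetry.* At $t=0$, the matrix $\Gamma^{-1}JQ$ commutes with $P$. Its $i$th eigenvector has $i-1$ sign changes, by Sturm's theorem for Jacobi matrices. Since $M$ also commutes with $P$, we have $Pe_i(0)=(-1)^{i-1}e_i(0)$.

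Both $L$ and $\bar\xi$ are symmetric. By uniqueness for (2), $\xi$ is therefore symmetric on $[-1,1]$ exactly when
$$e_i\cdot y'(0)=0\quad(i\text{ odd}),\qquad e_i\cdot y(0)=0\quad(i\text{ even}).\tag{25}$$
Let $G_i(v,z)$ be the left side of the $i$th condition, multiplied by its real weight in (21) and by $\pm Y_*^{-1}$. By (23), the sign can be chosen so that
$$G_i=\beta_i^{1/4}|A_i|\sin z_i+o(1).\tag{26}$$

*The soft contact.* Choose a smooth $\chi$ with $\chi(t)+\chi(-t)=1$ and $\chi=0$ for $t\ge1$. The function
$$\xi^\sharp(t)=\chi(t)\xi(t)+\chi(-t)P\xi(-t)$$
is symmetric on $\mathbb R$. By (14), Eq. (3) with $\xi^\sharp$ in place of $\xi$ is equivalent to $v=\mathcal T(v,z)$, where
$$\mathcal T=(1-\mathcal K)^{-1}\Big\{\Lambda*\big[(\bar r+v)^{3/2}-\bar F-\tfrac32R^{1/2}v\big]-\mu H[\xi^\sharp-\xi^0-\mu\xi^1]\Big\}.$$

By (17), the first square bracket is bounded by
$$C\mu^3R^{0.49}+C(|\bar r-R|+|v|)^{1/2}|v|\le C\mu^3e^{-|t|}.$$
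Together with (24) and Lemma 1(b), this gives $\|\mathcal T\|\le C\mu^{2.95}\le\mu^{2.9}$.

For fixed $\mu$, the maps $\mathcal T$ and $G$ are continuous. By (18), the expression in braces is uniformly Lipschitz and uniformly $O(e^{-3|t|/2})$. So $\mathcal T$ has relatively compact range in $\mathcal X$.

*The fixed point.* Let $\Pi$ be the nearest-point projection onto $[-1,1]^n$. Schauder's theorem gives a fixed point of
$$(v,z)\longmapsto\big(\mathcal T(v,z),\ \Pi(z-G(v,z))\big)$$
on $\{\|v\|\le\mu^{2.9}\}\times[-1,1]^n$.

Because every $A_i\neq0$, Eq. (26) gives $G_i>0$ at $z_i=1$ and $G_i<0$ at $z_i=-1$. The fixed point therefore lies on no face of the cube, and $G=0$ there. Hence (25) holds, and $(r,\xi^\sharp)$ solves (2) and (3) on the whole line. Equation (26) also gives $z=o(1)$, which is (4).

*Decay.* Put $e(s)=\sup_{t\le s}e^{s-t}|r(t)|$, which tends to zero as $s\to-\infty$. Equations (3) and (18) give $e(s)\le Ce(s+1)^{3/2}$. Iteration yields the stated decay of $r$. The other overlaps and the velocities inherit it through (18) and symmetry. This proves the Theorem. ∎

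## VII. Conclusions

We have shown that heterogeneous Hertzian chains of every period support exact solitary waves, with no long-wavelength approximation. As $\mu\to0$, the width of these waves, measured in cells, tends to that of the monomer wave.

For dimers, every cell is active and $\arg A$ is a constant. Equation (4) then gives, for each large integer $k$, a stiffness ratio $K_1/K_0$ with a solitary wave and
$$\Big(\frac{K_1}{K_0}\Big)^{1/3}=\frac{\pi k-\arg A+o(1)}{\sqrt6\int_{-\infty}^0(L^0)^{1/6}\,dt}.$$
This proves the conjecture of [8] and shows that these ratios grow like $k^3$.

For trimers with masses $(m,1-2m,m)$, the construction applies near every sufficiently small $m$ outside a discrete set. For longer cells, mirror symmetry leaves $N-1$ parameters for $N-1$ conditions. This explains why the obstruction reported in [9] for a two-parameter family does not arise here.

We have treated the contact coefficients as independent, as they are for cylinders with adjustable contact angles [8]. Homogeneous spheres cannot produce the stiffness contrast that we use, so the Theorem does not cover the particular material combinations tested in [5]. Our smallness thresholds are not explicit. We have not addressed stability or cells without mirror symmetry.
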